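\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\CPP}{\mathbf{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline{\partial}}

\begin{document}

\centerline{\Large\bf AN ELEMENTARY PROOF OF THE CONVERGENCE}
\medskip
\centerline{\Large\bf OF BERGMAN GEODESICS ON $\CPP^1$}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\section{Introduction}

The subject of this article is the approximation of geodesics in the space of
K\"ahler metrics by geodesics of Bergman metrics. Song and Zelditch
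\cite{SoZ1} proved that for toric metrics on $\CPP^1$ the approximation
converges in $C^2$. We give a short proof of their theorem which uses only
calculus: one integration by parts and one summation by parts. The same proof
gives convergence in $C^\infty$.

The positively curved Hermitian metrics on an ample line bundle $L\to X$ form
an infinite dimensional Riemannian manifold, whose geodesics solve a
homogeneous complex Monge-Amp\`ere equation \cite{M,S,D,Ch}. The Bergman
metrics of height $N$ are parametrized by inner products on $H^0(X,L^N)$, and
their geodesics are orbits of one-parameter groups. Phong and Sturm \cite{PS}
showed that a Monge-Amp\`ere geodesic is the uniform limit of upper envelopes
of Bergman geodesics, and Berndtsson \cite{B} obtained a $C^0$ error estimate
for a variant of the construction. One would like to control two derivatives,
since these determine the K\"ahler forms.

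We need some notation. Let $X=\CPP^1$ and $L=\ocal(1)$; the case of $\ocal(d)$
reduces to this one (see \S\ref{PRELIM}). A Hermitian metric $h$ on $L$ is
\emph{toric} if it is smooth, is invariant under $z\mapsto e^{i\theta}z$, and
has positive curvature form $\omega_h$. Put
$P_N=\{0,\frac1N,\dots,1\}$. The monomials $z^{N\alpha}$, $\alpha\in P_N$, are
an orthogonal basis of $H^0(X,L^N)$ for every toric $h$. Their squared norms
are the \emph{norming constants}
\[
\QQ^N_h(\alpha)=\int_X |z^{N\alpha}|^2_{h^N}\,\omega_h .
\]
Fix two toric metrics $h_0,h_1$. The Monge-Amp\`ere geodesic
$h_t=e^{-\varphi_t}h_0$ joining them is the solution of
$\ddot\varphi_t=|\partial\dot\varphi_t|^2_{\omega_{h_t}}$ with these
endpoints. The Bergman geodesic is $e^{-\varphi_N(t,\cdot)}h_0$, where
\begin{equation}\label{PHIN}
\varphi_N(t,z)=\frac1N\log\sum_{\alpha\in P_N}
\frac{|z^{N\alpha}|^2_{h_0^N}}
{\QQ^N_{h_0}(\alpha)^{1-t}\,\QQ^N_{h_1}(\alpha)^{t}} .
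\end{equation}
The main theorem of \cite{SoZ1} is the following.

\begin{theorem}[Song-Zelditch]\label{SZ}
As $N\to\infty$, $\varphi_N(t,z)\to\varphi_t(z)$ in $C^2([0,1]\times\CPP^1)$.
\end{theorem}

The original proof estimates the norming constants by stationary phase in an
interior zone of $[0,1]$, and by another argument in a boundary zone. It then
localizes the sum (\ref{PHIN}) and compares its second derivatives, case by
case, with those of the Bergman kernel, for which it needs the
Tian-Yau-Zelditch expansion. The sequel \cite{SoZ2} follows a similar plan on
all toric manifolds and obtains the rate $N^{-1/3+\epsilon}$ in $C^2$; see
\cite{RZ} for an extension to harmonic maps. Convergence in $C^\infty$ is known
on the open orbit \cite{SoZ2}, and for invariant metrics on principally
polarized abelian varieties \cite{F}. In these two settings the boundary of the
moment polytope plays no role.

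We prove Theorem \ref{SZ} in the following sharper form.

\begin{theorem}\label{MAIN}
For each $r\geq0$ there is a constant $C_r$, depending on $h_0$ and $h_1$, such
that for all $N\geq1$
\[
\Big\|\varphi_N-\varphi-\frac1N\log\frac{N+1}{2\pi}\Big\|_{C^r([0,1]\times\CPP^1)}
\leq\frac{C_r}{N}.
\]
\end{theorem}

The idea is to regard the integrand of a norming constant, and the terms of the
sum (\ref{PHIN}), as probability distributions on $[0,1]$. Each satisfies an
\emph{exact} identity of the form
\begin{equation}\label{IDEA}
\text{mean of }g\;=\;\text{value of $g$ at one point}\;+\;
\tfrac1N\,(\text{mean of another smooth function}),
\end{equation}
valid up to the ends of the interval. Differentiating a mean in a parameter
produces $N$ times a covariance, and (\ref{IDEA}) cancels this factor $N$. So no
derivative of $\varphi_N$ has to be evaluated asymptotically. There are no
zones and no localization, and neither stationary phase nor Bergman kernel
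asymptotics is used.

Both identities have precedents. The integration by parts in Lemma \ref{IBP},
and its iteration, are a one-dimensional form of an argument of Burns,
Guillemin and Uribe \cite[\S4]{BGU}. They treated the canonical toric metric,
and general toric metrics are treated in \cite{SD,PoS}. The summation by parts
in Lemma \ref{SBP} starts from the Stein-Chen identity for a discrete Gibbs
measure \cite{C,ER}. Iterating such identities is a known way to obtain
expansions \cite{Ba}. The means in \S\ref{PROOF} are analogues, for the
Bergman geodesic, of Zelditch's toric Bernstein polynomials \cite{Z}. What we
add is the use of the first identity along a path to the Fubini-Study metric,
which gives the norming constants themselves, and of the second to bound all
derivatives of $\varphi_N-\varphi$ at once, including at the poles.

\section{Preliminaries}\label{PRELIM}

We recall the description of toric metrics by symplectic potentials, due to
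Guillemin \cite{Gu} and Abreu \cite{A}, and Guan's description of their
geodesics \cite{G}.

Let $e$ be the standard frame of $L$ on the affine chart, and put $s=|z|^2$.
For a toric metric we have $|e|^2_h=e^{-u(s)}$ with $u$ smooth on $[0,\infty)$.
The moment map is $x=su'(s)$, and $\omega_h=\ddbar u=dx\wedge d\theta$. The
symplectic potential is the Legendre transform
\[
G(x)=x\log s-u(s),\qquad G'(x)=\log s .
\]
Passing to the other chart replaces
\begin{equation}\label{FLIP}
(z,\;e,\;u,\;x,\;\alpha)\quad\text{by}\quad
(1/z,\;ze,\;u-\log s,\;1-x,\;1-\alpha).
\end{equation}
It does not change the values of $G$, the norming constants, $\varphi_t$ or
$\varphi_N$. In particular $x$ ranges over $[0,1]$.

\begin{theorem}[\cite{Gu,A,G}]\label{TORIC}
The symplectic potentials of toric metrics on $\ocal(1)$ are the functions
$G(x)=x\log x+(1-x)\log(1-x)+f(x)$ with $f\in C^\infty([0,1])$ and
\begin{equation}\label{POS}
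1+x(1-x)f''(x)>0\quad\text{on }[0,1].
\end{equation}
If $h_0,h_1$ correspond to $f_0,f_1$, then the geodesic $h_t$ corresponds to
$f_t=(1-t)f_0+tf_1$.
\end{theorem}

In terms of $f$, the relations $s=e^{G'}$ and $u=xG'-G$ read
\begin{equation}\label{DICT}
s=\sigma(x):=\frac{x\,e^{f'(x)}}{1-x},\qquad
u=-\log(1-x)+xf'(x)-f(x).
\end{equation}
By (\ref{POS}),
\begin{equation}\label{SIGMA}
\sigma'(x)=\frac{e^{f'(x)}\big(1+x(1-x)f''(x)\big)}{(1-x)^2}>0
\quad\text{on }[0,1).
\end{equation}
Along the geodesic we write $\sigma_t$ and $u_t$, so that $\varphi_t=u_t-u_0$.
By (\ref{SIGMA}), $x(t,s)=\sigma_t^{-1}(s)$ and $u_t(s)$ are smooth on
$[0,1]\times[0,\infty)$.

\begin{proof}[Proof of Theorem \ref{TORIC}]
We include the verification for completeness. For a toric metric,
$dx/ds>0$ and $u'>0$ on $[0,\infty)$. Hence $G-x\log x=-x\log u'-u$ is a smooth
function of $x\in[0,1)$, and $xG''=u'\,ds/dx$ is positive there. Together with
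(\ref{FLIP}), this shows that $f$ is smooth and satisfies (\ref{POS}).
Conversely, given such an $f$, (\ref{DICT}) and (\ref{SIGMA}) define a smooth
$u$ with $su'=x$ and $dx/ds>0$, and likewise in the other chart. Condition
(\ref{POS}) is convex, so $f_t$ defines a smooth path of toric metrics. With
$\rho=\log s$ and $v=f_1-f_0$ we have $\partial_\rho u_t=x$ and
$\partial_tu_t=-v(x)$. Therefore
$\partial_t^2u_t=-v'(x)\,\partial_t\partial_\rho u_t$ and
$\partial_t\partial_\rho u_t=-v'(x)\,\partial_\rho^2u_t$, which give the
geodesic equation
$\partial_t^2u_t\,\partial_\rho^2u_t=(\partial_t\partial_\rho u_t)^2$. Its
solution with given endpoints is unique \cite{D,Ch}.
\end{proof}

Toric metrics on $\ocal(d)$ are $d$-th powers of toric metrics on $\ocal(1)$.
Taking $d$-th powers replaces $\varphi$ by $d\cdot\varphi$ and $\varphi_N$ by
$d\cdot\varphi_{dN}-\frac1N\log d$. So nothing is lost by assuming
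$L=\ocal(1)$.

\begin{defn}
A sequence $g_N$ of smooth functions is \emph{$C^\infty$-bounded} if each
partial derivative of $g_N$, of any order $\geq0$, is bounded on compact sets
uniformly in $N$.
\end{defn}

This property is preserved by sums, products, derivatives, exponentials and
fixed smooth substitutions. It is also preserved by the shift
$g(y)\mapsto g(y+\frac1N)$ and by the two difference quotients
\begin{equation}\label{QUOT}
\frac{g(y)-g(y_0)}{y-y_0}=\int_0^1g'\big(y_0+\tau(y-y_0)\big)\,d\tau,\qquad
N\big(g(y+\tfrac1N)-g(y)\big)=\int_0^1g'(y+\tfrac\tau N)\,d\tau .
\end{equation}
Here $g$ and $y_0$ may depend smoothly on further variables.

\section{Uniform asymptotics of the norming constants}\label{NORMS}

Fix a toric metric $h$, with $f$ as in Theorem \ref{TORIC}. The result of this
section is a single formula for all of its norming constants.

\begin{proposition}\label{NORM}
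There is a $C^\infty$-bounded sequence $b_N$ on $\R$ such that
\begin{equation}\label{QFORM}
\QQ^N_h(\alpha)=\frac{2\pi}{N+1}\binom{N}{N\alpha}^{-1}
e^{Nf(\alpha)+b_N(\alpha)}
\qquad\text{for all }N\geq1,\ \alpha\in P_N .
\end{equation}
\end{proposition}

We join $h$ to the Fubini-Study metric by the path $\tau f$, $0\leq\tau\leq1$.
Put $R(x,\alpha)=f(x)+(\alpha-x)f'(x)-f(\alpha)$, and for $\alpha\in P_N$ put
\[
w(x)=x^{N\alpha}(1-x)^{N(1-\alpha)}e^{N\tau R(x,\alpha)},\qquad
J(\tau)=\int_0^1w\,dx,\qquad
\langle g\rangle=\frac1{J(\tau)}\int_0^1g\,w\,dx .
\]
By (\ref{DICT}) and Euler's beta integral,
\begin{equation}\label{ENDS}
\QQ^N_h(\alpha)=2\pi\int_0^1s^{N\alpha}e^{-Nu}\,dx=2\pi e^{Nf(\alpha)}J(1),
\qquad J(0)=\frac1{N+1}\binom N{N\alpha}^{-1}.
\end{equation}

\begin{lemma}\label{IBP}
For each smooth function $g(x,\alpha,\tau)$ on $[0,1]^3$ there is another one,
$Tg$, independent of $N$, such that
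\[
\langle g\rangle=g|_{x=\alpha}+\frac1N\langle Tg\rangle
\qquad\text{for all }N\geq1,\ \alpha\in P_N,\ \tau\in[0,1].
\]
\end{lemma}

\begin{proof}
By (\ref{POS}), the function
\[
H=\frac{x(1-x)}{1+\tau x(1-x)f''(x)}
\]
is smooth for $(x,\tau)\in[0,1]^2$, and it vanishes at $x=0$ and $x=1$. Since
$\partial_xR=(\alpha-x)f''(x)$, we have $H\,\partial_xw=-N(x-\alpha)\,w$. Write
$g-g|_{x=\alpha}=(x-\alpha)\,q$ with $q$ smooth, by (\ref{QUOT}). Then
\[
N\int_0^1(x-\alpha)\,q\,w\,dx=-\int_0^1Hq\,\partial_xw\,dx
=\int_0^1\partial_x(Hq)\,w\,dx ,
\]
so we may take $Tg=\partial_x(Hq)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{NORM}]
We have $\partial_\tau\log J=N\langle R\rangle$ and $R|_{x=\alpha}=0$. Applying
Lemma \ref{IBP} $m+1$ times gives
\[
\partial_\tau\log J=\sum_{j=0}^{m-1}N^{-j}\,(T^{j+1}R)|_{x=\alpha}
+N^{-m}\langle T^{m+1}R\rangle .
\]
The last mean is at most $\sup|T^{m+1}R|$ in absolute value. Integrating in
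$\tau$, we obtain functions $a_j\in C^\infty([0,1])$ such that, for every $m$,
\begin{equation}\label{EXP}
\log\frac{J(1)}{J(0)}=\sum_{j=0}^{m-1}N^{-j}a_j(\alpha)+O(N^{-m})
\qquad\text{uniformly for }\alpha\in P_N .
\end{equation}

By (\ref{ENDS}), it remains to extend the left side from $P_N$ to a
$C^\infty$-bounded sequence on $\R$. Extend the $a_j$ to smooth functions
supported in $[-1,2]$. Borel's lemma \cite[Theorem 1.2.6]{H} provides a smooth
function $B(y,\epsilon)$ on $\R^2$ whose Taylor series at $\epsilon=0$ is
$\sum_ja_j(y)\epsilon^j$. By (\ref{EXP}), the errors
$\delta_N(\alpha)=\log(J(1)/J(0))-B(\alpha,\frac1N)$ are $O(N^{-m})$ for every
$m$, uniformly on $P_N$. Choose $\chi\in C_c^\infty(-\frac12,\frac12)$ with
$\chi(0)=1$ and set
\begin{equation}\label{BN}
b_N(y)=B(y,\tfrac1N)+\sum_{\alpha\in P_N}\delta_N(\alpha)\,\chi\big(N(y-\alpha)\big).
\end{equation}
Then (\ref{QFORM}) holds. The terms of the sum have disjoint supports, so its
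$r$-th derivative is $O(N^{r-m})$ for every $m$. Hence $b_N$ is
$C^\infty$-bounded.
\end{proof}

\section{Proof of the main theorem}\label{PROOF}

We must show that
\[
\Psi_N=N(\varphi_N-\varphi)-\log\frac{N+1}{2\pi}
\]
is $C^\infty$-bounded on $[0,1]\times\CPP^1$. By the symmetry (\ref{FLIP}), it
is enough to work on the disc $|z|^2\leq2$. Since $s=|z|^2$ is a smooth
function of $z$, it suffices to show that $\Psi_N$ is $C^\infty$-bounded as a
function of
\[
(t,s)\in K=[0,1]\times[0,2].
\]
From now on $x=x(t,s)\in[0,1)$ is the moment map of $h_t$. We extend $f_0$ and
$f_1$ smoothly to $\R$, and we usually omit the index $N$.

Let $b_0,b_1$ be the sequences given by Proposition \ref{NORM} for $h_0,h_1$,
and put $b_t=(1-t)b_0+tb_1$ and $F=f_t+\frac1Nb_t$. Substituting (\ref{QFORM})
in (\ref{PHIN}) gives
\begin{equation}\label{PSI}
\Psi_N=\log Z-Nu_t(s),\qquad
Z(t,s)=\sum_{\alpha\in P_N}\binom N{N\alpha}s^{N\alpha}e^{-NF(\alpha,t)} .
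\end{equation}
The term $\alpha=0$ is positive, so $Z>0$ on $K$. Let $p(\alpha)$ be the
$\alpha$-th term divided by $Z$. These numbers are smooth functions on $K$ and
form a probability distribution on $P_N$. For a function $g(\alpha,t,s)$ on
$\R\times K$ we write
\[
\E[g]=\sum_{\alpha\in P_N}p(\alpha)\,g(\alpha,t,s),\qquad
g(x)=g(x(t,s),t,s).
\]
Both are functions on $K$.

\subsection{Summation by parts}

The next lemma is the discrete counterpart of Lemma \ref{IBP}. The factor $s$
in it is what will take care of the pole $z=0$.

\begin{lemma}\label{SBP}
For each $C^\infty$-bounded sequence $g$ on $\R\times K$ there is another one,
$Sg$, such that
\begin{equation}\label{STEIN}
\E[g]=g(x)+\frac sN\,\E[Sg].
\end{equation}
\end{lemma}

\begin{proof}
Put $\Delta(\alpha)=N\big(F(\alpha+\frac1N,t)-F(\alpha,t)\big)$. Consecutive
terms of $Z$ satisfy
\[
(\alpha+\tfrac1N)\,p(\alpha+\tfrac1N)=s(1-\alpha)\,e^{-\Delta(\alpha)}\,p(\alpha),
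\qquad\alpha\in P_N\setminus\{1\}.
\]
Multiply by $q(\alpha+\frac1N)$, for any function $q$, and sum. Since $\alpha$
and $1-\alpha$ vanish at the two ends of $P_N$, the result is
\begin{equation}\label{SHIFT}
\E[\alpha q]=s\,\E\big[(1-\alpha)\,e^{-\Delta}\,q(\alpha+\tfrac1N)\big].
\end{equation}

Now consider the function, independent of $N$,
\[
D=\alpha-s(1-\alpha)e^{-f_t'(\alpha)} .
\]
For $0\leq\alpha<1$ it equals
$(1-\alpha)e^{-f_t'(\alpha)}\big(\sigma_t(\alpha)-\sigma_t(x)\big)$, and at
$\alpha=1$ it equals $1$. By (\ref{QUOT}) and (\ref{SIGMA}), the quotient
$D/(\alpha-x)$ is therefore smooth, and positive on $[0,1]\times K$. Fix a
smooth function $c$ on $\R\times K$ which equals its reciprocal on
$[0,1]\times K$, and take
\[
q=c\,\frac{g-g(x)}{\alpha-x}.
\]
This sequence is $C^\infty$-bounded, and $g-g(x)=Dq$ for $0\leq\alpha\leq1$. By
(\ref{SHIFT}), $\E[Dq]=\frac sN\E[Sg]$ with
\[
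Sg=N(1-\alpha)\Big(e^{-\Delta}\,q(\alpha+\tfrac1N)-e^{-f_t'}\,q(\alpha)\Big).
\]
This proves (\ref{STEIN}).

It remains to check that $Sg$ is $C^\infty$-bounded. By Taylor's formula,
$\Delta=f_t'-\gamma/N$, where
\[
\gamma=-\int_0^1\Big((1-\tau)f_t''(\alpha+\tfrac\tau N)
+b_t'(\alpha+\tfrac\tau N)\Big)\,d\tau
\]
is $C^\infty$-bounded. Thus
\[
Sg=(1-\alpha)e^{-f_t'}\Big(N(e^{\gamma/N}-1)\,q(\alpha+\tfrac1N)
+N\big(q(\alpha+\tfrac1N)-q(\alpha)\big)\Big),
\]
which is $C^\infty$-bounded by (\ref{QUOT}) and the formula
$N(e^{\gamma/N}-1)=\gamma\int_0^1e^{\tau\gamma/N}d\tau$.
\end{proof}

\subsection{Derivatives of means}

\begin{lemma}\label{MEAN}
If $g$ is $C^\infty$-bounded on $\R\times K$, then $\E[g]$ is
$C^\infty$-bounded on $K$.
\end{lemma}

\begin{proof}
Let $\ell$ be a second $C^\infty$-bounded sequence, and put
$\tilde g=g-g(x)$. Both $\tilde g$ and $\tilde g\ell$ vanish at $\alpha=x$. By
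Lemma \ref{SBP}, the covariance of $g$ and $\ell$ is therefore
\[
\Cov(g,\ell)=\E[\tilde g\ell]-\E[\tilde g]\,\E[\ell]=\frac sN\,\Gamma(g,\ell),
\qquad
\Gamma(g,\ell):=\E[S(\tilde g\ell)]-\E[S\tilde g]\,\E[\ell].
\]
Differentiating the weights $p(\alpha)$, we find
\begin{align*}
\partial_s\E[g]&=\E[\partial_sg]+\frac Ns\Cov(g,\alpha)
=\E[\partial_sg]+\Gamma(g,\alpha),\\
\partial_t\E[g]&=\E[\partial_tg]-N\Cov(g,\partial_tF)
=\E[\partial_tg]-s\,\Gamma(g,\partial_tF).
\end{align*}
The outer equalities extend to $s=0$ by continuity. Note that $s=\E[s]$. So each
first derivative of the mean of a $C^\infty$-bounded sequence is a polynomial,
with constant coefficients independent of $N$, in means of $C^\infty$-bounded
sequences. By the product rule and induction, the same holds for derivatives
of every order. Each of these means is bounded uniformly in $N$, because $\E$
is an average over points of $[0,1]$.
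\end{proof}

\subsection{Completion of the proof of Theorem \ref{MAIN}}

For $s>0$ we have $\partial_s\log Z=\frac Ns\E[\alpha]$ and
$\partial_su_t=\frac xs$. By (\ref{PSI}) and Lemma \ref{SBP} with $g=\alpha$,
\[
\partial_s\Psi_N=\frac Ns\big(\E[\alpha]-x\big)=\E[S\alpha].
\]
At $s=0$ we have $\log Z=-Nf_t(0)-b_t(0)$, and $u_t=-f_t(0)$ by (\ref{DICT}).
Hence
\begin{equation}\label{FINAL}
\Psi_N(t,s)=-b_t(0)+\int_0^s\E[S\alpha](t,s')\,ds' .
\end{equation}
By Lemma \ref{MEAN}, the right side is $C^\infty$-bounded on $K$. This proves
Theorem \ref{MAIN}, and Theorem \ref{SZ} follows by taking $r=2$. \qed

\subsection{Final remarks and questions}

\begin{itemize}

\item Song and Zelditch leave open in \cite[\S1.2]{SoZ2} whether toric Bergman
geodesics have an asymptotic expansion that is valid across the divisor at
infinity. On $\CPP^1$ they do. Say that $g_N$ \emph{has an expansion} if there
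are smooth functions $g^{(j)}$ such that
$N^m\big(g_N-\sum_{j<m}N^{-j}g^{(j)}\big)$ is $C^\infty$-bounded for every $m$.
By (\ref{BN}), $b_t$ has an expansion. By Taylor's formula, the operator $S$
constructed in Lemma \ref{SBP} then preserves this property. Iterating
(\ref{STEIN}) gives
\[
\E[g]=\sum_{j<m}\Big(\frac sN\Big)^j(S^jg)(x)+\Big(\frac sN\Big)^m\E[S^mg],
\]
and Lemma \ref{MEAN} controls the last term. So $\E[g]$ has an expansion
whenever $g$ has one, and by (\ref{FINAL}) so does $\Psi_N$. The coefficients
are unique, so those from the two charts agree on the overlap. Thus
\[
\varphi_N\sim\varphi+\frac1N\log\frac{N+1}{2\pi}+\sum_{j\geq1}N^{-j}\psi_j
\qquad\text{in }C^\infty([0,1]\times\CPP^1)
\]
for some smooth functions $\psi_j$.

\item Since $R=-\frac12f''(\alpha)(x-\alpha)^2+O(|x-\alpha|^3)$, we have
$(TR)|_{x=\alpha}=-\frac12(Hf'')|_{x=\alpha}$. The leading coefficient in
(\ref{EXP}) is therefore $a_0=-\frac12\log\big(1+\alpha(1-\alpha)f''(\alpha)\big)$.
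This recovers, for $\alpha\in P_N$, the limit of normalized norming constants
found in \cite[Theorem 3.1]{SoZ1}, with error $O(1/N)$ up to the boundary.

\item We have used the geometry of $\CPP^1$ in evaluating $J(0)$ and in
dividing by the single function $D$. We do not treat higher dimensional toric
manifolds here. Can the same two identities be used to improve the $C^2$
convergence of \cite{SoZ2} to $C^\infty$ convergence in all dimensions?

\end{itemize}

\end{document}
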